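\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\D{{\cal D}}
\def\F{{\cal F}}
\def\T{{\cal T}}
\def\dint{\int\!\!\int}
\def\prf{\noindent{\bf Proof.} }
\def\prfe{\hspace*{\fill} $\Box$

\smallskip}

\begin{document}

\title{Long time stability of rotating and binary galaxies
against general perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study uniformly rotating solutions of the Vlasov-Poisson system, in
particular flattened galaxies and pairs of galaxies on a circular orbit.
Under a nondegeneracy condition we show that a perturbation of size
$\delta$ remains of size $\delta$, modulo the symmetries of the system, up
to times of order $\delta^{-1}|\log\delta|^{-1/2}$. The perturbation need
not have any symmetry, its mass may be located anywhere in space, and
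nothing is assumed about the solution at later times. The condition is
verified for slowly rotating galaxies and for wide binaries built from
King models or from polytropes with exponent $1\le k<7/2$.
\end{abstract}

\section{Introduction}

A galaxy in which encounters between individual stars are negligible is
described by the Vlasov-Poisson system
\begin{equation}\label{vlasov}
\partial_t f+v\cdot\partial_x f-\partial_x U\cdot\partial_v f=0,
\end{equation}
\begin{equation}\label{poisson}
\Delta U=4\pi\rho,\quad \lim_{|x|\to\infty}U(t,x)=0,\quad
\rho(t,x)=\int f(t,x,v)\,dv .
\end{equation}
The unknown $f\ge0$ is the phase space density of the stars, with
$x,v\in\R^3$. It generates the mass density $\rho$ and the potential $U$.

The stability of spherical, isotropic steady states is well understood.
{\sc G.~Rein} \cite{R1} proved that minimizers of an energy-Casimir
functional are stable against perturbations without symmetry, see also
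\cite{GR1}. {\sc M.~Lemou}, {\sc F.~M\'ehats}, and {\sc P.~Rapha\"el}
\cite{LMR} extended this to all isotropic models which decrease with the
particle energy. Real galaxies, however, rotate and have companions. For
steady states which depend on angular momentum the question of stability
against general perturbations is left open in \cite{R1}, and the results on
axially symmetric models in \cite{GR2} concern symmetric perturbations.

We consider solutions which rotate rigidly with angular velocity $\omega$
about the $x_3$-axis and which, on each of their components, are
decreasing functions of the Jacobi energy
\[
\tfrac12|v|^2-\omega\,(x\times v)_3+U(x).
\]
They are critical points of a conserved functional, namely energy plus
Casimir minus $\omega$ times angular momentum. But for $\omega\neq0$ this
functional has no minimum, not even locally in the norms used in
\cite{R1,LMR}: an arbitrarily small mass at a large distance can take up
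all the angular momentum at almost no cost in energy. {\sc R.~McCann}
\cite{M} therefore constructed rotating and binary stars as minimizers among
states whose support is close to the given one. {\sc J.~Jang} and
{\sc J.~Seok} \cite{JS} carried this over to binary galaxies and studied
their orbital stability. Stability obtained in this way is conditional,
since the perturbed solution has to remain confined near the equilibrium.
Conservation laws do not provide such a confinement, and estimates of
Gronwall type for a perturbation of size $\delta$ do not reach beyond times
of order $|\log\delta|$.

Our main result, Theorem~\ref{stability}, needs no confinement hypothesis.
It gives a Lipschitz stability estimate up to the time
\begin{equation}\label{time}
T_\delta=\frac{c}{\delta\sqrt{|\log\delta|}}\,.
\end{equation}
On this interval every single star of the galaxy is shown to stay in its
potential well. The initial data are required to obey fixed bounds on $f$
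and on the velocities, but they may contain stars anywhere in space, on
bound or unbound orbits. We know of no earlier unconditional result of this
kind for a non-spherical equilibrium. We do {\em not} prove stability for
all time, and we do not treat steady states which depend on the modulus of
the angular momentum. Both questions are left open here.

The proof combines two estimates, each of which supplies the hypothesis of
the other. As long as the stars of the galaxy stay in their wells, a
local energy-Casimir argument bounds the perturbation in $L^2$ by
$C\delta$. Such a bound controls the perturbing force pointwise only by
$C\delta^{2/3}$. But the force can be this large only briefly, and we show
that its time average along {\em any} curve of bounded speed is at most
$C\delta\sqrt{|\log\delta|}$. This limits both the drift of the Jacobi
energy of each star and the work which the stars outside the wells can do
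on the galaxy. No information about the orbits in the equilibrium is used;
they may be chaotic.

The paper is organized as follows. In Section~2 we define rotating
equilibria and the nondegeneracy condition, and we derive the local energy
estimate. Slowly rotating and binary galaxies are constructed in Section~3,
and in Section~4 they are shown to be nondegenerate. Section~5 contains the
estimate for the averaged force and the stability theorem.

Some further references are in order. Global classical solutions for data
in $C^1_c(\R^6)$ exist by \cite{P,S}, and the idea of integrating the force
along trajectories comes from these papers. The proof of
Lemma~\ref{average} is a $TT^\ast$ argument of the type which
{\sc P.~T.~Nam} and {\sc T.~Nguyen} \cite{NN} use for forces less singular
than Newton's. Our logarithm is the Coulomb logarithm of two-body
scattering. The existence of slowly rotating and of binary solutions is
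known in various settings, cf.\ \cite{R2,JM,SW,CPD,JS}. We include a short
construction by the implicit function theorem, in the spirit of the first
three of these papers, because we need it for general profiles.

\section{Preliminaries}

For $f=f(x,v)$ and $\rho=\rho(x)$ we write
\[
\rho_f:=\int f\,dv,\quad U_\rho:=-\rho\ast\frac1{|\cdot|},\quad
\D(\rho):=\dint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy
=\frac1{4\pi}\|\nabla U_\rho\|_2^2 ,
\]
and $U_f:=U_{\rho_f}$. The quadratic form $\D$ is positive, and it is weakly
continuous on $L^2(B)$ for every bounded set $B$. We put
$x^\perp:=(x_1,x_2,0)$ and denote by $R_\vartheta$ the rotation by the
angle $\vartheta$ about the $x_3$-axis.

\smallskip\noindent
{\bf Assumptions on the profile $\phi$}:
\begin{itemize}
\item[($\phi$1)] $\phi\in C(\R)$, and $\phi=0$ on $]-\infty,0]$.
\item[($\phi$2)] $\phi\in C^1([0,\infty[)$, $\phi'>0$ on $]0,\infty[$, and
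$\phi(s)\to\infty$ as $s\to\infty$.
\end{itemize}
Examples are the King profile $\phi(s)=(\exp s-1)_+$ and the polytropes
$\phi(s)=s_+^k$ with $k\ge1$. We set $\phi':=0$ on $]-\infty,0]$ and
\[
Q(f):=\int_0^f\phi^{-1},\quad Q^\ast(s):=\int_{-\infty}^s\phi,\quad
h(s):=\int_{\R^3}\phi\bigl(s-\tfrac12|w|^2\bigr)\,dw .
\]
Then $h\in C^1(\R)$, the function $Q$ is uniformly convex on bounded
intervals, and
\begin{equation}\label{young}
Q(f)+Q^\ast(s)\ge sf,\quad f\ge0,\ s\in\R,
\end{equation}
with equality if $f=\phi(s)$.

A {\em rotating equilibrium} is a function $f_\ast\in C_c(\R^6)$, with
density $\rho_\ast$ and potential $U_\ast$, for which there exist
$\omega\in\R$, $\gamma>0$, $m\in\{1,2\}$, and, for $1\le i\le m$, disjoint
closed balls $B_i$, profiles $\phi_i$, and numbers $\lambda_i$ with the
following properties.
\begin{itemize}
\item[(E1)] Let $w:=v-\omega e_3\times x$,
$\Phi:=U_\ast-\frac12\omega^2|x^\perp|^2$, and
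\[
e(x,v):=\tfrac12|w|^2+\Phi(x)-\lambda_i
=\tfrac12|v|^2-\omega(x\times v)_3+U_\ast(x)-\lambda_i,\quad x\in B_i .
\]
Then $f_\ast=\phi_i(-e)$ for $x\in B_i$, and $f_\ast=0$ elsewhere.
\item[(E2)] $\Phi\ge\lambda_i+4\gamma$ on $\partial B_i$, and
$M_i:=\int_{B_i}\rho_\ast>0$.
\item[(E3)] $\int x\rho_\ast=0$. If $m=2$, the center of mass $y_1$ of the
part in $B_1$ lies on the negative $x_1$-axis.
\end{itemize}
Since $\rho_\ast=h_i(\lambda_i-\Phi)$ on $B_i$, we have
$\rho_\ast\in C^1_c$. Hence $U_\ast\in C^2$ has bounded second derivatives,
and $f_\ast$ is Lipschitz. The function
$f_\ast(R_{-\omega t}x,R_{-\omega t}v)$ solves (\ref{vlasov}),
(\ref{poisson}). It is a steady state if $f_\ast$ is axially symmetric. The
{\em wells}
\[
W_i(s):=\{(x,v)\mid x\in B_i,\ e(x,v)\le s\},\quad W(s):=\bigcup_iW_i(s),
\]
are compact, and for $s<4\gamma$ they contain no point with
$x\in\partial B_i$.

In integrals over phase space $Q$, $Q^\ast$, $\phi$, and $\lambda$ stand for
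$Q_i$, $Q_i^\ast$, $\phi_i$, and $\lambda_i$ if $x\in B_i$, and $Q:=0$
outside the balls. Let $\bar e:=\min(e,\gamma)$ over the balls and
$\bar e:=\gamma$ elsewhere. We measure perturbations by the following analog
of the distance in \cite{R1}:
\[
d(f,f_\ast):=\dint\bigl[Q(f)-Q(f_\ast)+\bar e\,(f-f_\ast)\bigr]\,dv\,dx .
\]
Where $f_\ast>0$ we have $\bar e=-Q'(f_\ast)$, and elsewhere $\bar e\ge0$.
So the integrand is nonnegative, and for $0\le f\le A$,
\begin{equation}\label{dlower}
\|f-f_\ast\|_2^2\le C\,d(f,f_\ast),\qquad
\gamma\dint_{\R^6\setminus W(\gamma)}f\le d(f,f_\ast),
\end{equation}
where $C$ depends on $A$ and $f_\ast$. For $f$ supported in $W(3\gamma)$ let
$d_0(f,f_\ast)$ be defined like $d(f,f_\ast)$ with $e$ in place of $\bar e$,
so that $d\le d_0\le3d$. For such $f$ we put
\[
\F(f):=\dint\Bigl[\bigl(\tfrac12|v|^2-\omega(x\times v)_3-\lambda\bigr)f
+Q(f)\Bigr]dv\,dx-\frac12\D(\rho_f).
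\]
Expanding the last term we find
\begin{equation}\label{expand}
\F(f)-\F(f_\ast)=d_0(f,f_\ast)-\tfrac12\D(\rho_f-\rho_\ast).
\end{equation}

To formulate nondegeneracy let $\sigma:=\phi_i'(-e)$ over $B_i$ and
$\sigma:=0$ elsewhere. Let $H$ be the Hilbert space of functions $g$ which
vanish where $\sigma=0$ and satisfy $\|g\|^2:=\dint g^2/\sigma<\infty$. By
Cauchy-Schwarz, $g\mapsto\rho_g$ is bounded from $H$ into $L^2$. The
{\em constraint functions} are
\[
f_\ast^j\,1_{B_i}\ \ (j\ge0,\ 1\le i\le m),\qquad x_1,\ x_2,\ x_3,\qquad
(x\times v)_3,
\]
where $f_\ast^0:=1$, and in addition $x_2\,1_{B_1}$ if $m=2$. They
correspond to the Casimir invariants of each component, the center of mass,
the angular momentum, and the orbital phase. We call $f_\ast$
{\em nondegenerate} if
\begin{equation}\label{nondeg}
\D(\rho_g)<\|g\|^2
\end{equation}
for every $g\in H\setminus\{0\}$ with $\dint\chi g=0$ for all constraint
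functions $\chi$.

\begin{lemma}\label{coercive}
Let $f_\ast$ be nondegenerate and $A>0$. There exist constraint functions
$\chi_1,\ldots,\chi_L$ and constants $c_0,C>0$ such that
\[
\F(f)-\F(f_\ast)\ge c_0\,d(f,f_\ast)
-C\sum_{l=1}^L\Bigl(\dint\chi_l\,(f-f_\ast)\Bigr)^2
\]
for all $0\le f\le A$ which are supported in $W(3\gamma)$ and satisfy
$d(f,f_\ast)\le c_0$.
\end{lemma}

\prf Enumerate the constraint functions. We claim that there are $L$ and
$\theta<1$ such that $\D(\rho_g)\le\theta\|g\|^2$ whenever $g\in H$
satisfies the first $L$ constraints. Otherwise we find $g_L$ with
$\|g_L\|=1$ and $\D(\rho_{g_L})\ge1-1/L$ which satisfies the first $L$
constraints. A weak limit $g$ satisfies all of them, and
$\D(\rho_g)\ge1\ge\|g\|^2$. This contradicts (\ref{nondeg}).

Now let $f$ be as in the lemma and put
\[
\psi:=U_\ast-U_f,\quad D:=\D(\rho_f-\rho_\ast)=\dint\psi\,(f-f_\ast),\quad
b_l:=\dint\chi_l\,(f-f_\ast).
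\]
Let $\sum a_l\chi_l$ be the orthogonal projection of $\psi$ onto the span of
$\chi_1,\dots,\chi_L$ in $L^2(\sigma\,dv\,dx)$, with $|a|$ minimal, and let
$q:=\psi-\sum a_l\chi_l$. Sobolev's inequality and (\ref{dlower}) give
\[
|a|+\|\psi\|_{L^2(\cup B_i)}\le C\sqrt D,\qquad
\eta:=\sup_{W(3\gamma)}|q|\le C\|\rho_f-\rho_\ast\|_2\le C\sqrt{d(f,f_\ast)} .
\]
The function $g:=\sigma q$ satisfies the first $L$ constraints. Hence
$\|g\|^2=\dint\psi g\le\sqrt{D\,\D(\rho_g)}\le\sqrt{\theta D}\,\|g\|$, that
is, $\dint\sigma q^2\le\theta D$.

We apply (\ref{young}) to $f$ with $s=-e+q$, and to $f_\ast$ with $s=-e$.
Together with Taylor's formula this yields
\begin{align*}
\dint q\,(f-f_\ast)
&\le d_0(f,f_\ast)+\dint_{W(3\gamma)}
\bigl[Q^\ast(-e+q)-Q^\ast(-e)-\phi(-e)\,q\bigr]\\
&\le d_0(f,f_\ast)+\frac12\dint_{W(3\gamma)}\sigma_\eta\,q^2,
\end{align*}
where $\sigma_\eta:=\sup_{|s|\le\eta}\phi'(-e+s)$. The function $\phi'$ is
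continuous on $[0,\infty[$, and for fixed $x$ the set $\{v\mid|e|\le\eta\}$
has measure at most $C\eta$. Therefore
$\int(\sigma_\eta-\sigma)\,dv\to0$ as $\eta\to0$, uniformly in
$x\in\bigcup B_i$. If $d(f,f_\ast)$ is small, it follows that
$\dint_{W(3\gamma)}\sigma_\eta q^2\le\theta'D$ with
$\theta':=(1+\theta)/2<1$. Thus
\[
D=\dint q\,(f-f_\ast)+a\cdot b
\le d_0(f,f_\ast)+\tfrac12\theta'D+C|b|\sqrt D .
\]
Since $1-\theta'/2>1/2$, this implies
$\frac12D\le(1-c_0)\,d_0(f,f_\ast)+C|b|^2$ for some $c_0>0$. The assertion
follows from (\ref{expand}). \prfe

\section{Existence of rotating equilibria}

By a {\em spherical galaxy} we mean a nonzero, compactly supported,
spherically symmetric steady state
\[
f_0=\phi(E_0-E),\quad E:=\tfrac12|v|^2+U_0(x),
\]
where $\phi$ satisfies ($\phi$1) and ($\phi$2). All King models and all
polytropes with $1\le k<7/2$ are of this type, cf.\ \cite{BT}. We write
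$z_0:=E_0-U_0$, $\rho_0=h(z_0)$, and $\sigma_0:=\phi'(E_0-E)$. We also fix a
closed ball $B$ about the origin whose interior contains the support of
$\rho_0$, so that $z_0<0$ on $\partial B$.

We need the following form of Antonov's inequality, which is due to
{\sc Lemou}, {\sc M\'ehats}, and {\sc Rapha\"el} \cite[Prop.~2.3]{LMR}. Let
$\Pi$ be the orthogonal projection of $L^2(\sigma_0\,dv\,dx)$ onto the
functions of $E$. Then
\begin{equation}\label{antonov}
\dint\sigma_0\,(\psi-\Pi\psi)^2\,dv\,dx\le\frac1{4\pi}\int|\nabla\psi|^2dx,
\quad\psi\in\dot H^1(\R^3),
\end{equation}
and equality holds only if $\psi=b\cdot\nabla U_0$ for some $b\in\R^3$.

We first deform a spherical galaxy by a small external potential $V$.

\begin{lemma}\label{tilt}
On a neighborhood of $0$ in $C(B)$ there is a $C^1$ map
$V\mapsto(z,\lambda,a)\in C(B)\times\R\times\R^3$, with value $(z_0,E_0,0)$
at $V=0$, such that $\rho:=h(z)1_B$ satisfies
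\begin{equation}\label{tilteq}
z+U_\rho+V=\lambda+a\cdot x\ \mbox{ on }B,\quad z(0)=z_0(0),\quad
\int x\rho\,dx=0 .
\end{equation}
The solution inherits every orthogonal symmetry of $V$. If $V\in C^1(B)$,
then
\begin{equation}\label{force}
a\int\rho\,dx=\int\rho\,\nabla V\,dx .
\end{equation}
\end{lemma}

\prf Abbreviate $h':=h'(z_0)$. The linearization of (\ref{tilteq}) with
respect to $(z,\lambda,a)$ is the map
\[
(\zeta,\nu,a)\mapsto\Bigl(\zeta+U_{h'\zeta}-\nu-a\cdot x,\ \zeta(0),\
\int x\,h'\zeta\Bigr).
\]
It is a compact perturbation of the identity on $C(B)\times\R^4$, so we only
have to show that it is injective. Let $(\zeta,\nu,a)$ be in its kernel.
Multiply the first component by $\nabla\rho_0=-h'\nabla U_0$ and integrate.
The terms which contain $\zeta$ cancel, and we obtain $a=0$.

The spherical average of $\zeta$ is a regular solution of
$(r^2\zeta')'=-4\pi r^2h'\zeta$ which vanishes at $r=0$. Hence it vanishes
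identically, and $\nu=0$. Now $\psi:=U_{h'\zeta}$ equals $-\zeta$ on $B$,
has vanishing spherical averages, and solves $-\Delta\psi=4\pi h'\psi$. Thus
$\Pi\psi=0$, and equality holds in (\ref{antonov}). It follows that
$\psi=b\cdot\nabla U_0$ and $h'\zeta=b\cdot\nabla\rho_0$. The condition
$\int xh'\zeta=0$ gives $b=0$, and so $\zeta=0$.

The implicit function theorem provides the solution, and local uniqueness
gives the symmetry. If $V\in C^1(B)$, then $z\in C^1(B)$. For small $V$ we
have $z<0$ near $\partial B$, so $\rho\in C^1_c$. Multiplying
(\ref{tilteq}) by $\nabla\rho$ and using
$\int z\nabla\rho=\int U_\rho\nabla\rho=0$ we obtain (\ref{force}). \prfe

\begin{theorem}\label{existence}
\begin{itemize}
\item[{\rm(a)}] Let a spherical galaxy be given. For every small $|\omega|$
there is an axially symmetric rotating equilibrium with $m=1$ and the same
profile, such that $\lambda_1-\Phi\to z_0$ uniformly on $B$ as $\omega\to0$.
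For $\omega\ne0$ its density is not spherically symmetric.
\item[{\rm(b)}] Let two spherical galaxies be given. For every large $R$
there is a rotating equilibrium with $m=2$ and the same profiles, whose
components have centers of mass $y_1$ and $y_2=y_1+Re_1$. As $R\to\infty$
the functions $\lambda_i-\Phi(y_i+\cdot)$ converge to the corresponding
functions $z_0$, uniformly on the corresponding balls $B$, and
$\omega^2=(M_1+M_2)R^{-3}(1+O(1/R))$.
\end{itemize}
\end{theorem}

\prf For (a) we apply Lemma~\ref{tilt} with
$V=-\frac12\omega^2|x^\perp|^2$. By symmetry $a=0$. Hence
$f_\ast:=\phi(z-\frac12|w|^2)1_B$ has the properties (E1)--(E3). If
$\rho_\ast$ were spherically symmetric, then $z$ and $U_\ast$, and hence
$V$, would be so near the origin.

For (b) let $V_1,V_2$ be small potentials which are even in $x_2$ and
$x_3$. Let $\rho_1,\rho_2$ be the densities which Lemma~\ref{tilt}
associates with them and the two galaxies, and let $M_1,M_2$ be their
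masses. With the reduced mass $\mu:=M_1M_2/(M_1+M_2)$ we define
\[
P:=-\int\rho_1(x)\,\partial_1U_{\rho_2}(x-Re_1)\,dx
=\frac{M_1M_2}{R^2}\bigl(1+O(1/R)\bigr),\qquad\omega^2:=\frac P{\mu R},
\]
and new potentials
\[
\hat V_1(x):=U_{\rho_2}(x-Re_1)-\tfrac12\omega^2|x^\perp|^2,\quad
\hat V_2(x):=U_{\rho_1}(x+Re_1)-\tfrac12\omega^2|x^\perp|^2 .
\]
On a fixed small ball both the values and the Lipschitz constant of the map
$(V_1,V_2)\mapsto(\hat V_1,\hat V_2)$ are $O(1/R)$. For large $R$ it
therefore has a fixed point, which is of size $O(1/R)$. At this fixed point
(\ref{force}) gives $M_1a_1=-Pe_1$ and $M_2a_2=Pe_1$. In other words,
$a_i=\omega^2y_i$, where
\[
y_1:=-\frac{\mu R}{M_1}\,e_1,\qquad y_2:=\frac{\mu R}{M_2}\,e_1 .
\]
We move the $i$-th density and its ball to the point $y_i$. The total center
of mass is then at the origin, and (\ref{tilteq}) says that
$z_i=\lambda_i-\Phi(y_i+\cdot)$ with a suitable constant $\lambda_i$. This
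gives (E1)--(E3). \prfe

\section{Properties of the equilibria}

In this section we use $(x,w)$ instead of $(x,v)$ as coordinates, which does
not change the measure. Fix a spherical galaxy. For $z\in C(B)$ we put
$f_z:=\phi(z-\frac12|w|^2)1_B$ and $\sigma_z:=\phi'(z-\frac12|w|^2)1_B$, and
we let $H_z$ be the space $H$ formed with the weight $\sigma_z$.

\begin{lemma}\label{single}
There exists $\theta_0<1$ with the following property. If $z$ is
sufficiently close to $z_0$ in $C(B)$ and $g\in H_z$ satisfies $\dint xg=0$
and $\dint f_z^jg=0$ for all $j\ge0$, then
$\D(\rho_g)\le\theta_0\|g\|^2$.
\end{lemma}

\prf Consider first $z=z_0$. On the set $\{\sigma_0>0\}$ the function $f_0$
is a bounded, strictly monotone function of $E$. So the polynomials in $f_0$
are dense in the range of $\Pi$. With $\psi:=-U_g$ we obtain from
(\ref{antonov})
\[
\D(\rho_g)=\dint(\psi-\Pi\psi)\,g\le\|g\|\sqrt{\D(\rho_g)} .
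\]
If $g\neq0$ and $\D(\rho_g)\ge\|g\|^2$, then equality holds in
(\ref{antonov}), and $\rho_g=b\cdot\nabla\rho_0$ with $b\ne0$. This
contradicts $\dint xg=0$. Hence $\D(\rho_g)<\|g\|^2$ for $g\neq0$.

If the lemma were false, there would exist $z_n\to z_0$ and
$g_n=\sqrt{\sigma_{z_n}}\,u_n$ which satisfy the constraints, with
$\|u_n\|_2=1$ and $\liminf\D(\rho_{g_n})\ge1$. We may assume that
$u_n\rightharpoonup u$ in $L^2$. By dominated convergence
$\sqrt{\sigma_{z_n}}\to\sqrt{\sigma_0}$ in $L^2$, and $f_{z_n}\to f_0$
uniformly. Thus $g:=\sqrt{\sigma_0}\,u$ satisfies the constraints for $z_0$,
and $\rho_{g_n}\rightharpoonup\rho_g$ in $L^2(B)$. This gives
$\D(\rho_g)\ge1\ge\|g\|^2$, a contradiction. \prfe

\begin{theorem}\label{properties}
The equilibria in Theorem~\ref{existence} are nondegenerate, provided that
$|\omega|$ is small enough in part {\rm(a)} and $R$ is large enough in part
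{\rm(b)}.
\end{theorem}

\prf In case (a) this follows directly from Lemma~\ref{single}.

In case (b) let $q(g):=\|g\|^2-\D(\rho_g)$, let $q(\cdot,\cdot)$ be the
associated bilinear form, and let $\rho_i$ and $U_i$ be the density and the
potential of the $i$-th component. Constants in this proof do not depend on
$R$. Let $g\in H$ satisfy all constraints, and split it into its even and
odd parts with respect to $w$, $g=g^+ + g^-$. Then
$q(g)=q(g^+)+\|g^-\|^2$, and $g^+$ satisfies all constraints except possibly
the one for angular momentum.

We separate the translations of the two components. Define $\xi_i\in\R^3$ by
$M_i\xi_i=\dint x\,1_{B_i}\,g$, and write
\[
g^+=\tau+r,\qquad
\tau:=-\xi_i\cdot\nabla_xf_\ast=\sigma\,\xi_i\cdot\nabla\Phi\ \mbox{ over }B_i ,
\]
where the derivative is taken at fixed $w$. Over each ball $r$ satisfies the
constraints of Lemma~\ref{single}. The interaction between the two parts of
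$r$ is $O(\|r\|^2/R)$, so
\begin{equation}\label{qr}
q(r)\ge\bigl(1-\theta_0-C/R\bigr)\|r\|^2 .
\end{equation}
Let $s:=\xi_2-\xi_1$. The constraints for the center of mass and the phase
give
\[
\xi_1=-\frac\mu{M_1}\,s,\quad\xi_2=\frac\mu{M_2}\,s,\quad s_2=0 .
\]

For any $g'\in H$ we have $q(\tau,g')=\int\Psi\,\rho_{g'}$, where on $B_i$,
with $j\ne i$,
\[
\Psi=\xi_i\cdot\nabla\Phi+U_\tau
=(\xi_i-\xi_j)\cdot\nabla U_j-\omega^2\,\xi_i\cdot x^\perp .
\]
On both balls $|\nabla\Psi|\le C\omega^2|s|$, and $\rho_r$ has integral zero
over each of them. Hence
\begin{equation}\label{qtr}
|q(\tau,r)|\le C\omega^2|s|\,\|r\| .
\end{equation}
Moreover,
$\int\rho_1\nabla^2U_2=\int\rho_2\nabla^2U_1
=\mu\omega^2\bigl({\rm diag}(-2,1,1)+O(1/R)\bigr)$. An integration by parts
therefore shows that
\begin{align}
q(\tau)&=\sum_i\int\rho_i\,\xi_i\cdot\nabla\Psi
=s\cdot\Bigl(\int\rho_1\nabla^2U_2\Bigr)s-\mu\omega^2|s^\perp|^2\nonumber\\
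&=\mu\omega^2\bigl(-3s_1^2+s_3^2+O(|s|^2/R)\bigr).\label{qt}
\end{align}

The negative term is compensated by the odd part. Since
$(x\times v)_3=\omega|x^\perp|^2+(x\times w)_3$, the constraint for angular
momentum reads
\[
-\dint(x\times w)_3\,g^-=\omega\int|x^\perp|^2\rho_g
=\omega\bigl(2\mu Rs_1+O(\|r\|)\bigr).
\]
Here we used that $\rho_r$ has no mass and no dipole moment in either ball.
An integration by parts in $w$ gives
$\dint\sigma\,(x\times w)_3^2=\int|x^\perp|^2\rho_\ast=\mu R^2+O(1)$. Thus,
by Cauchy-Schwarz,
\begin{equation}\label{qodd}
\|g^-\|^2\ge4\mu\omega^2s_1^2\,(1-C/R)-C\omega^2|s|\,\|r\| .
\end{equation}
Adding (\ref{qr})--(\ref{qodd}) we find for large $R$
\[
q(g)\ge\tfrac12\mu\omega^2|s|^2-C\omega^2|s|\,\|r\|
+\tfrac12(1-\theta_0)\|r\|^2 .
\]
Since $\omega\to0$ as $R\to\infty$, the right hand side is positive unless
$s=0$ and $r=0$. In that case $q(g)=\|g^-\|^2$, which is positive unless
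$g=0$. \prfe

\section{Dynamical stability}

From now on $0<\delta\le1/3$ and $\ell:=\sqrt{|\log\delta|}\ge1$. The
following lemma estimates the impulse which a transported density that is
small in $L^2$ can exert along a curve.

\begin{lemma}\label{average}
Let $\Lambda,V\ge1$, and let $I$ be a compact interval with
$\Lambda|I|^2\le1/2$. Let $F=F_1+F_2$ be a bounded, continuous force field
on $I\times\R^3$ which is $C^1$ in $x$. Assume that $F_1$ has Lipschitz
constant at most $\Lambda$ in $x$ and that $|F_2|\le\Lambda\delta^{2/3}$.
Let $g$ be constant along the solutions of $\dot X=v$, $\dot v=F(t,X)$, with
\[
0\le g\le\Lambda,\quad\|g(t)\|_2\le\Lambda\delta,\quad
g=0\ \mbox{ for }|v|>V .
\]
Then for every $C^1$ curve $y$ with $|\dot y|\le V$,
\[
\int_I\dint\frac{g(t,x,v)}{|x-y(t)|^2}\,dv\,dx\,dt\le C\,\delta\,\ell ,
\]
where $C$ depends only on $\Lambda$ and $V$.
\end{lemma}

\prf We have $\|\rho_g\|_\infty\le C$ and $\|\rho_g\|_2\le C\delta$. So each
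of the regions $|x-y(t)|<\delta$ and $|x-y(t)|>1$ contributes at most
$C\delta$. Let $K(x):=|x|^{-2}1_{\{\delta\le|x|\le1\}}$, and let $X(t,z)$ be
the position on the characteristic which starts at $z\in\R^6$ at the left
endpoint $t_0$ of $I$. The flow preserves measure. Hence the remaining part
equals $\int_Sg(t_0,z)\,\kappa(z)\,dz$, where
\[
S:=\{z\mid g(t_0,z)>0\},\qquad\kappa(z):=\int_IK\bigl(X(t,z)-y(t)\bigr)\,dt .
\]
It suffices to show that $\int_S\kappa^2\le C|\log\delta|$.

We expand the square and use the phase space point at one of the two times
as the variable of integration:
\begin{equation}\label{ttstar}
\int_S\kappa^2\,dz=\int_I\int K(x-y(t))\int_IN(s,t,x)\,ds\,dx\,dt ,
\end{equation}
\[
N(s,t,x):=\int_{\{v\,\mid\,g(t,x,v)>0\}}K\bigl(X(s;t,x,v)-y(s)\bigr)\,dv .
\]
Here $X(\cdot\,;t,x,v)$ is the characteristic which passes through $(x,v)$
at time $t$. Put $r:=|x-y(t)|$ and $u:=|s-t|$. If $u\le r/(4V)$, then
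$|X(s;t,x,v)-y(s)|\ge r/2$, and $N\le Cr^{-2}$.

For general $u$ we compare two characteristics through the same point $x$,
with velocities $v$ and $v'$. Their difference $\zeta$ satisfies
$|\ddot\zeta|\le\Lambda|\zeta|+2\Lambda\delta^{2/3}$. Since
$\Lambda u^2\le1/2$, the maximum of $|\zeta|$ between $t$ and $s$ is at most
$\frac43(u|v-v'|+\Lambda u^2\delta^{2/3})$, and consequently
\[
|\zeta(s)|\ge\tfrac23\,u\,|v-v'|-\tfrac43\,\Lambda u^2\delta^{2/3}.
\]
The set of those $|v|\le V$ for which $|X(s;t,x,v)-y(s)|\le p$ therefore has
diameter at most $3p/u+C\delta^{2/3}$. Its measure is at most
$C\min(1,p^3/u^3)+C\delta^2$. This implies
\[
N\le C\int_\delta^\infty p^{-3}\bigl(\min(1,p^3/u^3)+\delta^2\bigr)\,dp
\le Cu^{-2}+C\le Cu^{-2}.
\]
The two bounds together give $\int_IN\,ds\le C/r$. By (\ref{ttstar}),
\[
\int_S\kappa^2\,dz\le C\int_{\delta\le|x|\le1}|x|^{-3}dx=C|\log\delta| ,
\]
and the proof is complete. \prfe

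\begin{theorem}\label{stability}
Let $f_\ast$ be a nondegenerate rotating equilibrium, for instance one of
those in Theorem~\ref{properties}, and let $A>0$. There exist
$\delta_0,c,C>0$ such that the following holds for $0<\delta\le\delta_0$.
Let $t\mapsto f(t)$ be a solution of the Vlasov-Poisson system with
\[
f(0)\in C^1_c(\R^6),\quad0\le f(0)\le A,\quad
f(0,x,v)=0\ \mbox{ for }|v|>A,
\]
and
\[
d(f(0),f_\ast)\le\delta^2 .
\]
Let $T_\delta$ be given by (\ref{time}). Then there are functions $\xi$ and
$\vartheta$ on $[0,T_\delta]$ with
$|\dot\xi|+|\dot\vartheta-\omega|\le C\delta$ such that, with
\[
\T_t(x,v):=\bigl(\xi(t)+R_{\vartheta(t)}x,\ \dot\xi(t)+R_{\vartheta(t)}v\bigr),
\]
we have for all $0\le t\le T_\delta$:
\begin{itemize}
\item[{\rm(a)}] $d(f(t)\circ\T_t,f_\ast)
+\|\nabla U_{f(t)\circ\T_t}-\nabla U_\ast\|_2^2\le C\delta^2$.
\item[{\rm(b)}] Every characteristic $Z$ with $Z(0)\in W_i(\gamma)$
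satisfies $\T_t^{-1}Z(t)\in W_i(2\gamma)$ and
\[
\bigl|e(\T_t^{-1}Z(t))-e(Z(0))\bigr|\le C(1+t)\,\delta\sqrt{|\log\delta|}\,.
\]
\end{itemize}
\end{theorem}

\prf The solution is global and classical by \cite{P,S}. We will first fix
two constants $C_0$ and $C_1$ which depend only on $f_\ast$ and $A$, then a
speed $V$, then $c$, and finally $\delta_0$. Constants denoted by $C$ may
depend on $C_0$ and $V$, but never on $c\le1$ or $\delta$.

{\em Step 1: Core, halo, and the moving frame.} Let $f^i$ be the part of $f$
which is carried by the characteristics starting in $W_i(\gamma)$. Put
$f^c:=\sum_if^i$ and $f^h:=f-f^c$, and mark densities and potentials in the
same way. By (\ref{dlower}),
\begin{equation}\label{halo}
\dint f^h\le\delta^2/\gamma,\quad d(f^c(0),f_\ast)\le\delta^2,\quad
\|f^c(0)-f_\ast\|_1\le C\delta .
\end{equation}
Let $M^c$ be the mass and $\xi(t)$ the center of mass of $f^c(t)$. Since
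$f_\ast$ has zero center of mass and zero momentum,
$|\xi(0)|+|\dot\xi(0)|\le C\delta$. If $m=1$ we put $\vartheta(t):=\omega t$.
If $m=2$ let $\xi(t)+Y(t)$ be the center of mass of $f^1(t)$. As long as
$Y^\perp\ne0$ we choose $\vartheta$ continuously, with
$|\vartheta(0)|\le C\delta$, such that $R_{-\vartheta}Y$ lies in the half
plane $\{x_2=0,\ x_1<0\}$. A tilde denotes composition with $\T_t$, and we
abbreviate $d(t):=d(\tilde f^c(t),f_\ast)$.

We consider the following three conditions.
\begin{itemize}
\item[(B1)] $\T_t^{-1}Z(t)\in W_i(3\gamma)$ for all characteristics with
$Z(0)\in W_i(\gamma)$.
\item[(B2)] $|v-\dot\xi(t)|\le V$ on the support of $f(t)$.
\item[(B3)] $d(t)\le4C_0\delta^2$.
\end{itemize}
Under (B1) the density $\rho^c$ is bounded and is supported at a bounded
distance from $\xi$. Hence
\begin{equation}\label{corefield}
|\nabla U^c(t,x)|\le C_1\bigl(1+|x-\xi(t)|\bigr)^{-2}.
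\end{equation}
We fix $V\ge4(A+1)$ so large that $V/2>4C_1/V+1$ and that $|v|\le V$ on
$W(3\gamma)$.

{\em Step 2: The energy estimate.} Define
\[
G(t):=\F(\tilde f^c(t)),\qquad J(t):=\dint(x\times v)_3\,\tilde f^c(t).
\]
We claim that if (B1) holds and $d(t)$ is below a fixed small constant, then
\begin{equation}\label{energy}
d(t)\le C_0\bigl(\delta^2+|G(t)-G(0)|+|J(t)-J(0)|^2\bigr).
\end{equation}
Indeed, passing to the center of mass frame at $t=0$ changes $\F$ and the
angular momentum by $O(\delta^2)$. So (\ref{expand}) and (\ref{halo}) give
$G(0)\le\F(f_\ast)+O(\delta^2)$, and $J(0)$ differs from the angular
momentum of $f_\ast$ by $O(\delta)$. By the choice of the frame,
$\tilde f^c-f_\ast$ is orthogonal to $x_1,x_2,x_3$, and also to
$x_21_{B_1}$ if $m=2$. The integrals of $(f^i)^{j+1}$ are conserved, and
Taylor's formula yields
\begin{align*}
\dint f_\ast^j\,1_{B_i}\,(\tilde f^c-f_\ast)
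&=\frac1{j+1}\dint\bigl[(\tilde f^i)^{j+1}-f_\ast^{j+1}1_{B_i}\bigr]
+O\bigl(\|\tilde f^c-f_\ast\|_2^2\bigr)\\
&=O(\delta)+O(d(t)).
\end{align*}
We insert this into Lemma~\ref{coercive} and absorb the term $O(d(t)^2)$.
This proves (\ref{energy}) with a constant $C_0$ which depends only on
$f_\ast$ and $A$.

On bounded sets $\T_0$ differs from the identity by $O(\delta)$. Hence
$\T_0^{-1}W_i(\gamma)\subset W_i(2\gamma)$ and $d(0)=O(\delta)$, and
(\ref{energy}) improves the latter to $d(0)\le C_0\delta^2$. Thus
(B1)--(B3) hold strictly at $t=0$. Let $[0,t^\ast]$ be the largest
subinterval of $[0,T_\delta]$ on which they hold. If $m=2$, then (B1) and
(B3) imply that $R_{-\vartheta}Y=y_1+O(\delta)$, so $Y^\perp$ stays away
from zero. We show that (B1)--(B3) hold strictly on all of $[0,t^\ast]$. By
continuity this gives $t^\ast=T_\delta$.

{\em Step 3: Pointwise estimates on $[0,t^\ast]$.} The core exerts neither
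a net force nor a net torque on itself. By action and reaction,
\[
M^c\ddot\xi=\int\rho^h\,\nabla U^c\,dx,\qquad
\dot J=\int\rho^h\,\bigl((x-\xi)\times\nabla U^c\bigr)_3\,dx .
\]
By (\ref{halo}) and (\ref{corefield}) both are $O(\delta^2)$. For small
$\delta$ it follows that
\begin{equation}\label{drift}
|\dot\xi(t)|\le C\delta,\qquad|J(t)-J(0)|\le C\delta/\ell\le\delta .
\end{equation}
If $m=2$, then $\dot\vartheta=(Y\times\dot Y)_3/|Y^\perp|^2$. The vector
$R_{-\vartheta}\dot Y$ is the mean velocity of $\tilde f^1$, which by (B3)
equals $\omega e_3\times y_1+O(\delta)$. Hence
$|\dot\vartheta-\omega|\le C\delta$.

Let $f^\ast(t):=f_\ast\circ\T_t^{-1}$, with potential $U^\ast(t)$, and define
\[
g:=|f^c-f^\ast|+f^h,\qquad
\Gamma(t,x):=\dint\frac{g(t,x',v')}{|x-x'|^2}\,dv'\,dx' .
\]
The function $g$ is bounded, it vanishes for $|v|>V+1$, and
$\|g(t)\|_2\le C\delta$. Splitting the integral at $|x-x'|=\delta^{2/3}$ we
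obtain
\begin{equation}\label{gamma}
|\nabla U-\nabla U^\ast|\le\Gamma,\quad|\nabla U^h|\le\Gamma,\quad
\Gamma\le C\delta^{2/3}.
\end{equation}
In particular, $\nabla U$ is bounded.

Let $Z$ be any characteristic, with position $X$, and put
$(x,v):=\T_t^{-1}Z(t)$. Then
\[
\dot x=v-\dot\vartheta\,e_3\times x,\qquad
\dot v=-\nabla\tilde U-R_{-\vartheta}\ddot\xi-\dot\vartheta\,e_3\times v ,
\]
where $\tilde U$ is the potential of $\tilde f$. As long as $x$ lies in one
of the balls, this gives
\[
\dot e=-w\cdot\bigl(\nabla\tilde U-\nabla U_\ast+R_{-\vartheta}\ddot\xi\bigr)
-(\dot\vartheta-\omega)\,(e_3\times x)\cdot\nabla U_\ast .
\]
Consequently,
\begin{equation}\label{edot}
|\dot e|\le C\bigl(\Gamma(t,X(t))+\delta\bigr)
\quad\mbox{whenever }\T_t^{-1}Z(t)\in W(3\gamma).
\end{equation}

{\em Step 4: The averaged force.} We prove that for every $C^1$ curve $y$
with $|\dot y|\le V+2$ and every $t\le t^\ast$,
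\begin{equation}\label{key}
\int_0^t\Gamma(s,y(s))\,ds\le C(1+t)\,\delta\,\ell\le Cc .
\end{equation}
The second inequality holds as soon as $\delta\ell\le c$. For the first one
let $I=[t_0,t_1]\subset[0,t^\ast]$ be so short that no velocity changes by
more than $1$ during $I$. Let $\eta$ be the supremum of
$\int_I\Gamma(s,y(s))\,ds$ over all curves as above. It is finite by
(\ref{gamma}).

The function $g$ is not constant along characteristics, but only
$f^\ast$ contributes to its variation. Along a characteristic $Z$ the value
of $f^\ast$ can change during $I$ only if $Z$ meets the support of $f^\ast$
during $I$. In that case, throughout $I$, its speed is at most $V+2$ and its
position is at a bounded distance from $\xi$. Since $\phi$ is locally
Lipschitz, (\ref{edot}) shows that the value of $f^\ast$ changes by at most
$C(\eta+\delta)$. Therefore
\[
g(t,x,v)\le g_0(t,x,v)
+C(\eta+\delta)\,1_{\{|x-\xi(t)|\le C,\ |v|\le V+2\}},\quad t\in I,
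\]
where $g_0$ is constant along characteristics and $g_0(t_0)=g(t_0)$.

If $I$ is short enough, Lemma~\ref{average} applies to $g_0$, with
$F_1=-\nabla U^\ast$, with $F_2=\nabla U^\ast-\nabla U$, and with $V+2$ in
place of $V$. The second term contributes at most $C(\eta+\delta)$ to
$\Gamma$. Hence
\[
\eta\le C\delta\ell+C|I|\,(\eta+\delta),
\]
with constants which do not depend on $I$. If $|I|$ is below a fixed length,
we conclude that $\eta\le C\delta\ell$. Summing over consecutive intervals
gives (\ref{key}).

{\em Step 5: Improvement of {\rm(B1)--(B3)}.} For a characteristic which
starts in $W_i(\gamma)$, the estimates (\ref{edot}) and (\ref{key}) give
\[
\bigl|e(\T_t^{-1}Z(t))-e(Z(0))\bigr|\le C(1+t)\,\delta\,\ell\le Cc .
\]
If $Cc\le\gamma$, this is assertion (b), and it improves (B1).

To improve (B2) we consider $u:=v-\dot\xi$ along a characteristic in the
support of $f$. It satisfies $\dot u=-\nabla U^c-\nabla U^h-\ddot\xi$. If
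$c$ is small, then by (\ref{gamma}), (\ref{key}), and
$|\ddot\xi|\le C\delta^2$ the integral of $|\nabla U^h|+|\ddot\xi|$ over
$[0,t^\ast]$ is at most $1$. Suppose that $|u(t_2)|=V$ for some
$t_2\le t^\ast$. Since $|u(0)|\le V/4$, there is a last time $t_1<t_2$ with
$|u(t_1)-u(t_2)|=V/2$. On $[t_1,t_2]$ the component of $X-\xi$ in the
direction of $u(t_2)$ increases at a rate of at least $V/2$. By
(\ref{corefield}),
\[
\frac V2\le\frac2V\int_\R\frac{C_1\,ds}{(1+|s|)^2}+1=\frac{4C_1}V+1 ,
\]
which contradicts the choice of $V$.

It remains to estimate $G$. Under (B1) the mass and Casimir terms in $G$ are
constant. The energy and the angular momentum of the core, relative to its
center of mass, change only through the field of the halo. Thus
\[
\dot G=-\dint\nabla U^h\cdot
\bigl(v-\dot\xi-\omega e_3\times(x-\xi)\bigr)\,f^c\,dv\,dx .
\]
The vector in parentheses is the velocity $w$ of the moving frame, rotated
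back, and it is bounded on the supports of $f^c$ and $f^\ast$. Since
$\int wf_\ast\,dv=0$, we may replace $f^c$ by $f^c-f^\ast$. This gives
\[
|\dot G|\le C\int|\nabla U^h|\,\rho_g\,dx
\le C\dint\Gamma(t,x)\,f^h(t,x,v)\,dv\,dx .
\]
We integrate in time along the characteristics which carry $f^h$. By
(\ref{key}) and (\ref{halo}),
\[
|G(t)-G(0)|\le Cc\,\delta^2\le\delta^2
\]
if $c$ is small. Together with (\ref{drift}) and (\ref{energy}) we obtain
$d(t)\le3C_0\delta^2$, which improves (B3). Hence $t^\ast=T_\delta$.

Finally, $f^c$ and $f^h$ are carried by disjoint sets, and
$Q(f^h)+\bar ef^h\le Cf^h$. Therefore
$d(\tilde f,f_\ast)\le d(t)+C\delta^2$. By the Hardy-Littlewood-Sobolev
inequality,
\[
\|\nabla\tilde U-\nabla U_\ast\|_2
\le C\|\rho_{\tilde f^c}-\rho_\ast\|_{6/5}+C\|\rho^h\|_{6/5}
\le C\delta+C\delta^{5/3},
\]
and (a) is proven. \prfe

\noindent
{\bf Final remarks}
\begin{itemize}
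\item[(a)] For a binary the theorem shows that each galaxy keeps all its
stars and that the distance between the two remains $R+O(\delta)$ up to the
time $T_\delta$. The constants depend on the equilibrium, and thus on $R$.
For a slowly rotating galaxy one may also apply the stability theorem for
the nearby spherical state. That bound holds for all time, but it does not
tend to zero with $\delta$ when $\omega$ is fixed.
\item[(b)] For $\omega=0$ stability for all time is known from
\cite{R1,LMR}. In this case part (b) of Theorem~\ref{stability} adds a
statement about the energy of each individual star.
\item[(c)] We do not know whether $T_\delta$ is optimal, nor whether any
equilibrium with $\omega\ne0$ is stable for all time. After the time
$T_\delta$ our estimates no longer prevent stars from leaving the wells, and
on distant bound orbits such stars could gradually absorb the angular
momentum of the galaxy.
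\item[(d)] Uniform rotation enters through the identity
$\int wf_\ast\,dv=0$ and through the conservation of total angular momentum.
They make $\dot G$ of third order in $\delta$, up to the logarithm. If the
Casimir function depends on $|x\times v|$, the corresponding drift is of
second order, and the method does not apply.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BT} J.~Binney, S.~Tremaine: {\em Galactic Dynamics}, 2nd ed.
Princeton University Press, 2008.

\bibitem{CPD} J.~Campos, M.~del Pino, J.~Dolbeault: Relative equilibria in
continuous stellar dynamics. {\em Commun.\ Math.\ Phys.} {\bf 300} (2010),
765--788.

\bibitem{GR1} Y.~Guo, G.~Rein: Isotropic steady states in galactic dynamics.
{\em Commun.\ Math.\ Phys.} {\bf 219} (2001), 607--629.

\bibitem{GR2} Y.~Guo, G.~Rein: Stable models of elliptical galaxies.
{\em Mon.\ Not.\ R.\ Astron.\ Soc.} {\bf 344} (2003), 1296--1306.

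\bibitem{JM} J.~Jang, T.~Makino: On slowly rotating axisymmetric solutions
of the Euler-Poisson equations. {\em Arch.\ Ration.\ Mech.\ Anal.} {\bf 225}
(2017), 873--900.

\bibitem{JS} J.~Jang, J.~Seok: On uniformly rotating binary stars and
galaxies. {\em Arch.\ Ration.\ Mech.\ Anal.} {\bf 244} (2022), 443--499.

\bibitem{LMR} M.~Lemou, F.~M\'ehats, P.~Rapha\"el: Orbital stability of
spherical galactic models. {\em Invent.\ Math.} {\bf 187} (2012), 145--194.

\bibitem{M} R.~J.~McCann: Stable rotating binary stars and fluid in a tube.
{\em Houston J.\ Math.} {\bf 32} (2006), 603--631.

\bibitem{NN} P.~T.~Nam, T.~T.~Nguyen: Propagation of chaos with singular
potentials: A weighted duality approach. Preprint, arXiv:2611.25687.

\bibitem{P} K.~Pfaffelmoser: Global classical solutions of the
Vlasov-Poisson system in three dimensions for general initial data.
{\em J.\ Differential Equations} {\bf 95} (1992), 281--303.

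\bibitem{R1} G.~Rein: Stability of spherically symmetric steady states in
galactic dynamics against general perturbations. {\em Arch.\ Ration.\ Mech.\
Anal.} {\bf 161} (2002), 27--42.

\bibitem{R2} G.~Rein: Stationary and static stellar dynamic models with
axial symmetry. {\em Nonlinear Anal.} {\bf 41} (2000), 313--344.

\bibitem{S} J.~Schaeffer: Global existence of smooth solutions to the
Vlasov-Poisson system in three dimensions. {\em Commun.\ Partial
Differential Equations} {\bf 16} (1991), 1313--1335.

\bibitem{SW} W.~Strauss, Y.~Wu: Steady states of rotating stars and
galaxies. {\em SIAM J.\ Math.\ Anal.} {\bf 49} (2017), 4865--4914.

\end{thebibliography}

\end{document}
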